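\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{\bf A Short Proof of Zbarsky's Theorem on Subset Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}
A subset of a finite set $A$ of positive integers is an $s$-divisor of $A$ if its sum divides $s$ times the sum of $A$. Zbarsky proved that, for fixed $s$ and all but finitely many pairs $(k,n)$ with $1<k<n-1$, an $n$-element set has at most $\binom{n-1}{k}$ $s$-divisors of size $k$, and he described the case of equality. We give a short proof from first principles. It also shows that every exceptional pair has $n=O(s^2\log(2s))$.

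\section{Introduction}
Let $A=\{a_1<\cdots<a_n\}$ be a set of positive integers and let $s$ be a positive integer. Write $\sum B$ for the sum of the elements of a set $B$. A subset $B\subseteq A$ is an \emph{$s$-divisor} of $A$ if $\sum B$ divides $s\sum A$. Denote the number of $s$-divisors of size $k$ by $d^s_k(A)$, and its maximum over all $n$-element sets $A$ by $d^s(k,n)$. We call $A$ a \emph{$(k,s)$-anti-pencil} if its $s$-divisors of size $k$ are exactly the $k$-subsets that avoid $a_n$.

Huynh~\cite{huynh} observed that $d^1(k,n)\ge\binom{n-1}{k}$: fix $a_1,\ldots,a_{n-1}$, and choose $a_n$ so that $\sum A$ is a common multiple of the sums of their $k$-subsets. The same sets give $d^s(k,n)\ge\binom{n-1}{k}$ for every $s$. He determined $d^1(k,2k)$ and conjectured that $d^1(k,n)=\binom{n-1}{k}$ with finitely many exceptions. Zbarsky~\cite{zbarsky} showed that this formula fails infinitely often for $k=1$ and $k=n$, and also for $k=n-1$ when $s\ge2$. His main theorem says that for each $s$ only finitely many other pairs are exceptional, and that outside these pairs the extremal sets are anti-pencils.

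We prove his theorem in the following explicit form, where $H_n=1+\frac12+\cdots+\frac1n$.

\begin{theorem}\label{main}
Let $s\ge1$ and $1<k<n-1$, and suppose that
\begin{equation}\label{large}
n\ge48s(s+1)H_n.
\end{equation}
If $|A|=n$ and $d^s_k(A)\ge\binom{n-1}{k}$, then $A$ is a $(k,s)$-anti-pencil. In particular, $d^s(k,n)=\binom{n-1}{k}$.
\end{theorem}

Since $H_n\le1+\ln n$, condition~\eqref{large} fails only for $n=O(s^2\log(2s))$, so it excludes finitely many pairs $(k,n)$ for each $s$. We also recover Zbarsky's corrected form of Huynh's conjecture.

\begin{corollary}\label{cor}
Let $n\ge700$ and $1<k<n$. If $|A|=n$ and $d^1_k(A)\ge\binom{n-1}{k}$, then $A$ is a $(k,1)$-anti-pencil.
\end{corollary}

Indeed, $H_n/n$ is decreasing and $H_{700}<7.2$, so Theorem~\ref{main} covers $k<n-1$. For $k=n-1$, as noted in~\cite{zbarsky}, a set $A\setminus\{a_i\}$ with $i<n$ has more than half of the total sum, so $A\setminus\{a_n\}$ is the only candidate for a divisor.

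The proof in~\cite{zbarsky} treats four ranges of $k$. It relies on the Sperner property of products of chains, Ball's theorem on sections of the cube, Mirsky's theorem, averaging over circular arrangements, and the divisor bound. We need none of these. For $k\le n/4$, we find a few elements of $A$ whose reciprocals are close, and they alone produce too many sets that are not $s$-divisors. For $k>n/4$, we compute one expectation.

The normalization and the inequality~\eqref{top} below are taken from~\cite{zbarsky}. Lemma~\ref{spread} is the familiar fact, used in both~\cite{huynh} and~\cite{zbarsky}, that exchanging one element changes the sum. Lemma~\ref{shift} and its application to neighboring elements are in the spirit of the consecutive-differences arguments for convex sets, for which see~\cite{rsss}. The random choice in Section~\ref{klarge} is an instance of the standard device of size biasing.

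\section{Lemmas}

\begin{lemma}\label{spread}
Let $R$ be a set of $r$ real numbers, let $1\le j\le r$, and let $S$ be a uniformly random $j$-subset of $R$. Then $\Prob(\sum S=t)\le\frac{1}{r-j+1}$ for every real $t$.
\end{lemma}

\begin{proof}
Draw the elements of $S$ one at a time. Of the $r-j+1$ equally likely choices for the last element, at most one gives the sum $t$.
\end{proof}

We use the conventions $t+\infty=\infty$ and $s/\infty=0$.

\begin{lemma}\label{shift}
If $0<x<y\le\infty$, then there are at most $\frac sx-\frac sy$ real numbers $t>0$ for which $\frac{s}{t+x}$ and $\frac{s}{t+y}$ are both integers.
\end{lemma}

\begin{proof}
The function $f(t)=\frac{s}{t+x}-\frac{s}{t+y}$ equals $\frac{s(y-x)}{(t+x)(t+y)}$, or $\frac{s}{t+x}$ if $y=\infty$, so it is positive and strictly decreasing for $t\ge0$. It therefore maps the numbers $t$ in question to distinct positive integers less than $f(0)$.
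\end{proof}

\section{Proof of Theorem~\ref{main}}
Rescale so that $\sum A=1$. Then $B$ is an $s$-divisor exactly when $s/\sum B$ is an integer. As $k<n$, every $s$-divisor of size $k$ has sum $\frac{s}{s+j}$ for some integer $j\ge1$.

Suppose that $d^s_k(A)\ge\binom{n-1}{k}$ but $A$ is not a $(k,s)$-anti-pencil. Then some $s$-divisor of size $k$ contains $a_n$, so $a_n\le\frac{s}{s+1}$, that is,
\begin{equation}\label{top}
1-a_n\ge\frac1{s+1}.
\end{equation}
In each of the two cases below we reach a contradiction by showing that $d^s_k(A)<\binom{n-1}{k}$.

\subsection{$1<k\le n/4$}\label{ksmall}
Put $a_{n+1}=\infty$. We claim that there is an $i$ with $1\le i\le n-1$ and
\begin{equation}\label{close}
\frac{s}{a_i}-\frac{s}{a_{i+2}}\le\frac n{24}.
\end{equation}
If not, then for $1\le j\le n-1$, adding the $\lceil j/2\rceil$ reverse inequalities with $i=n-j,\,n-j+2,\ldots$ gives $s/a_{n-j}>jn/48$. By~\eqref{large}, this yields
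\[
1-a_n=\sum_{j=1}^{n-1}a_{n-j}<\frac{48sH_n}{n}\le\frac1{s+1},
\]
contrary to~\eqref{top}.

Fix such an $i$ and let $X=\{a_i,a_{i+1},a_{i+2}\}$. Call $t>0$ \emph{special} if $\frac{s}{t+x}$ is an integer for at least two elements $x\in X$. Applying Lemma~\ref{shift} to the three pairs in $X$ and adding, we find that the number of special $t$ is at most $2\bigl(\frac s{a_i}-\frac s{a_{i+2}}\bigr)\le\frac n{12}$.

Let $R$ consist of $n-3$ elements of $A\setminus X$. Since $k>1$, Lemma~\ref{spread} shows that the proportion of $(k-1)$-subsets $S\subseteq R$ with special sum is at most $\frac{n/12}{n-k-1}$. For each of the other sets $S$, there are at least two $x\in X$ for which $s/(\sum S+x)$ is not an integer. Such an $x$ is not $\infty$, so $S\cup\{x\}$ is a $k$-subset of $A$ that is not an $s$-divisor. Different pairs $(S,x)$ give different sets. Hence the number of $k$-subsets that are not $s$-divisors is at least
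\begin{align*}
2\left(1-\frac{n/12}{n-k-1}\right)\binom{n-3}{k-1}
&=2\cdot\frac{n-k}{n-1}\cdot\frac{n-k-1-n/12}{n-2}\binom{n-1}{k-1}\\
&>2\cdot\frac34\cdot\frac23\binom{n-1}{k-1}=\binom{n-1}{k-1},
\end{align*}
where we used $k\le n/4$. Thus $d^s_k(A)<\binom nk-\binom{n-1}{k-1}=\binom{n-1}{k}$.

\subsection{$n/4<k<n-1$}\label{klarge}
Choose a random element $x\in A$, taking each $a_i$ with probability $a_i$, and then choose a uniformly random $k$-subset $B$ of $A\setminus\{x\}$. A given $k$-subset $C$ of $A$ is chosen with probability
\begin{equation}\label{law}
\Prob(B=C)=\frac{1-\sum C}{\binom{n-1}{k}}.
\end{equation}
Let $b=\sum B$. For every choice of $x$, \eqref{top} gives $\E[b\mid x]=\frac{k}{n-1}(1-x)>\frac1{4(s+1)}$, so
\begin{equation}\label{mean}
\E[b]>\frac1{4(s+1)}.
\end{equation}

For $j\ge1$, let $p_j=\Prob\bigl(b=\frac s{s+j}\bigr)$. Given $x$, the complement of $B$ in $A\setminus\{x\}$ is a uniformly random subset of size $n-k-1\ge1$. Applying Lemma~\ref{spread} to this complement gives $p_j\le\frac1{k+1}$. Subject to these bounds and to $\sum_jp_j\le1$, the sum $\sum_jp_j/j$ is largest when $p_1=\cdots=p_{k+1}=\frac1{k+1}$. Therefore, by~\eqref{large},
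\begin{equation}\label{harmonic}
2s\sum_{j\ge1}\frac{p_j}{j}\le\frac{2sH_{k+1}}{k+1}\le\frac{8sH_n}{n}\le\frac1{6(s+1)}.
\end{equation}

By~\eqref{law}, the number of $k$-subsets with sum $\frac s{s+j}$ is exactly $\binom{n-1}{k}\,p_j\bigl(1+\frac sj\bigr)$. Summing over $j$ and using $\frac s{s+j}\le\frac sj$, then~\eqref{mean} and~\eqref{harmonic}, we obtain
\begin{align*}
\frac{d^s_k(A)}{\binom{n-1}{k}}=\sum_{j\ge1}p_j\left(1+\frac sj\right)
&\le\sum_{j\ge1}p_j\left(1-\frac s{s+j}\right)+2s\sum_{j\ge1}\frac{p_j}j\\
&\le\E[1-b]+\frac1{6(s+1)}\\
&<1-\frac1{4(s+1)}+\frac1{6(s+1)}<1.
\end{align*}
This completes the proof of Theorem~\ref{main}.\qed

\section{Conclusion}
The restrictions $k>1$ and $k<n-1$ enter the proof in the same way. Lemma~\ref{spread} needs a nonempty random set, and this set has size $k-1$ in Section~\ref{ksmall} and size $n-k-1$ in Section~\ref{klarge}.

Some lower bound on $n$ is needed, since $\{1,5,7,11\}$ has four $1$-divisors of size two~\cite{huynh}. Zbarsky asked how large $n$ can be, in terms of $s$, for an exceptional pair. Theorem~\ref{main} gives the upper bound $O(s^2\log(2s))$, but we do not claim that it is sharp.

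\begin{problem}
Find the order of growth in $s$ of the largest $n$ such that $d^s(k,n)>\binom{n-1}{k}$ for some $k$ with $1<k<n-1$.
\end{problem}

For $s=1$, he suggested that $(k,n)=(2,4)$ is the only exception with $1<k<n$. By Corollary~\ref{cor}, any other exception has $n<700$.

\end{document}
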